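# Boundary dimension, multifractal spectrum and limiting loop of the conformal growth of SLE excursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conformal growth process of excursions $\mathrm{CGE}_\kappa$ of Pete and Wu, for every $\kappa\in[0,4)$. We prove that almost surely, at all positive times, the boundary of each remaining domain has dimension $1+\kappa/8$. We determine the dimension of the set of points approached at a given exponential rate, simultaneously for all rates, and compute the underlying Laplace exponent in closed form. We also show that the boundary, normalized by its conformal radius, converges in law. For $\kappa=2$ the limit is the $\mathrm{SLE}_2$ loop.

## 1 Introduction

Fractal exponents are unknown for most planar growth models driven by harmonic measure. Following a suggestion of Benjamini, Pete and Wu [PW18] built such a model with full Möbius symmetry. Chordal $\mathrm{SLE}_\kappa$ arcs arrive in the unit disk $\mathbb U$ as a Poisson process, with endpoints chosen according to the boundary Poisson kernel, and each arc cuts a domain left by the earlier ones. This process, $\mathrm{CGE}_\kappa$, exists exactly when $\kappa\in[0,4)$, which we assume throughout. Write $D_t$ for the open set remaining at time $t$, and $D_t^z$ for its component containing $z$.

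The dimension theorem of [PW18, Theorem 1.2] states that the closure of $\bigcup_t\partial D^0_t$ has Hausdorff dimension $1+\kappa/8$. Its lower bound comes from one arc at the moment of attachment. This gives no information at a fixed time, since infinitely many later arcs start covering that arc at once. Question 5.1 of [PW18] asks whether a single $\partial D_t^0$ has the same dimension. We show that it does, with no exceptional times.

**Theorem 1.1.** *Almost surely, for all $t>0$ and every component $D$ of $D_t$, the Hausdorff and box dimensions of $\partial D$ equal $1+\kappa/8$.*

Next, let $\mathrm{CR}$ denote conformal radius, and set
$$X_t=-\log \mathrm{CR}(0;D^0_t),\qquad \Lambda(\lambda)=\log\mathbb E[e^{\lambda X_1}],\qquad \Lambda^*(\alpha)=\sup_\lambda\,(\lambda\alpha-\Lambda(\lambda)).$$
For $\alpha\in[0,\infty]$, let $\Theta(\alpha)$ be the set of $z\in\bigcap_tD_t$ with $-t^{-1}\log\mathrm{CR}(z;D^z_t)\to\alpha$. Let $\alpha_{\min}$ be the unique zero of $2\alpha-\Lambda^*(\alpha)$. Put $d(\alpha)=2-\Lambda^*(\alpha)/\alpha$ and $d(\infty)=1+\kappa/8$. Theorem 1.3 of [PW18] gives the upper bound $\dim\Theta(\alpha)\le d(\alpha)$ for each fixed finite $\alpha\ge\alpha_{\min}$. This bound is sharp on the whole range.

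**Theorem 1.2.** *Almost surely, the following holds for all $\alpha$ simultaneously. If $\alpha<\alpha_{\min}$, then $\Theta(\alpha)=\emptyset$. If $\alpha\in[\alpha_{\min},\infty]$, then for every nonempty open $V\subset\mathbb U$ the set $\Theta(\alpha)\cap V$ is nonempty and has Hausdorff dimension $d(\alpha)$.*

The next theorem makes this spectrum explicit.

**Theorem 1.3.** *For $\kappa\in(0,4)$ and $\lambda<1-\kappa/8$, let $A,B$ be determined by $A+B=1-4/\kappa$ and $AB=-2\lambda/\kappa$. Then*
$$\Lambda(\lambda)=\frac{4\sqrt\pi\,\lambda}{4-\kappa}\cdot\frac{\Gamma(4/\kappa)}{\Gamma(4/\kappa-\frac12)}\cdot\frac{\Gamma(\frac12-A)\Gamma(\frac12-B)}{\Gamma(1-A)\Gamma(1-B)}.$$
*For $\kappa=0$ we have $\Lambda(\lambda)=\sqrt\pi\,\lambda\,\Gamma(\frac{1-\lambda}2)/\Gamma(1-\frac\lambda2)$. In all cases the typical rate is $\Lambda'(0)=4\pi/(4-\kappa)$.*

Question 5.2 of [PW18] asks for the limiting law of $e^{t\Lambda'(0)}\partial D^0_t$. Since $X_t-t\Lambda'(0)$ fluctuates on the scale $\sqrt t$, this normalization has no nondegenerate limit, and one should use $e^{X_t}$ instead.

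**Theorem 1.4.** *As $t\to\infty$, the set $e^{X_t}\partial D^0_t$ converges in law, for the Hausdorff distance, to the boundary of a bounded simply connected domain. For $\kappa=2$, the limit law is the shape measure of the $\mathrm{SLE}_2$ loop measure: the law of the $\mathrm{SLE}_2$ loop around $0$, scaled to have conformal radius $1$.*

We do not identify the limit for $\kappa\ne2$.

We know of no earlier improvement of these results of [PW18], but our methods have several sources.

- Theorem 1.1 treats $D_t$ as an invariant percolation of the hyperbolic plane. We use the mass-transport idea of [Häg97, BLPS99, BS01] and the classical energy method for intersections [Mat95].
- Theorem 1.2 is an analogue of the nesting spectrum of CLE [MWW16]. Its proof uses embedded branching processes, in the spirit of [Haw81].
- The $\mathrm{SLE}_2$ loop measure was constructed in [BD16, Zha21]. Determining a loop measure from infinitesimal conformal restriction is an idea of [CP14, BJ24]; see also [GQW24]. The uniqueness theorem of [BJ24] does not apply directly, because the growth process only gives covariance under maps of the exterior. We prove the version we need.

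**Overview of the paper.** Section 2 recalls the construction. Section 3 proves Theorem 1.1, Section 4 proves Theorems 1.3 and 1.2, and Section 5 proves Theorem 1.4. Section 6 lists open questions.

## 2 Preliminaries

**Notation.** We write $d=1+\kappa/8$ and $\lambda_0=1-\kappa/8$. The upper half-plane is $\mathbb H$, and $\dim$ is Hausdorff dimension. Results of [PW18] are numbered as in arXiv:1601.05713v1.

### 2.1 The growth process

Let $\mu^\#(x,y)$ be the law of chordal $\mathrm{SLE}_\kappa$ in $\mathbb U$ from $x$ to $y$. The excursion measure
$$\mu=\iint H(x,y)\,\mu^\#(x,y)\,dx\,dy,\qquad H(x,y)=\frac1{\pi|x-y|^2},$$
is Möbius invariant. For an arc $\gamma$, let $U_\gamma$ be the component of $\mathbb U\setminus\gamma$ containing $0$. Let $g_\gamma:\mathbb U\to U_\gamma$ be conformal with $g_\gamma(0)=0$ and $g_\gamma'(0)=e^{-\mathrm{cap}(\gamma)}$. Since $U_\gamma$ is a Jordan domain, $g_\gamma$ extends continuously to $\overline{\mathbb U}$.

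Take a Poisson point process $(s,\gamma_s)$ with intensity $ds\otimes\mu$. Let $\varphi_{s,t}$ be the composition of the maps $g_{\gamma_u}$, $u\in[s,t)$, with earlier maps on the left. Define $\varphi_{s+,t}$ in the same way from $(s,t)$, and put $\varphi_t=\varphi_{0,t}$. Then $D^0_t=\varphi_t(\mathbb U)$ and $X_t=\sum_{s<t}\mathrm{cap}(\gamma_s)$.

These infinite compositions are stable in the following sense. If $g:\mathbb U\to\mathbb U$ is univalent with $g(0)=0$ and $g'(0)=e^{-c}$, then $\log(z/g(z))$ has nonnegative real part and equals $c$ at $0$. Hence $g$ moves points of $B(0,r)$ by hyperbolic distance at most $C(r)c$. Such maps preserve $B(0,r)$ and do not increase hyperbolic distances. Therefore:

**(F0)** Deleting factors of total capacity $c$ changes a composition by at most $C(r)c$ on $B(0,r)$.

### 2.2 Known estimates

We use the following facts from [PW18].

**(F1)** (Theorem 1.1 and Section 3.1.) The law of $(D_t)$ is Möbius invariant. Given the past at time $t$, the components of $D_t$ evolve as conformal images of independent copies of the process.

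**(F2)** (Propositions 3.8 and 3.9, and their proofs.) The exponent $\Lambda(\lambda)=\int(e^{\lambda\,\mathrm{cap}}-1)\,d\mu$ is finite exactly for $\lambda<\lambda_0$. Also $\mu[\operatorname{diam}\gamma>r]<\infty$ for each $r>0$.

**(F3)** (Lemma 4.1 and Corollary 4.4.) There are $t_0>0$ and $r_0<1$ with $\mathbb P[D^0_{t_0}\subset B(0,r_0)]>0$. Almost surely $\operatorname{diam}D^0_t\to0$.

As in [PW18, Section 3.4], $\omega(\alpha):=2\alpha-\Lambda^*(\alpha)$ is continuous and concave on $(0,\infty)$. It is positive exactly on $(\alpha_{\min},\infty)$, where $\alpha_{\min}>0$, and $\omega(\alpha)/\alpha\to d$ as $\alpha\to\infty$.

We also use two facts about SLE. The curve has dimension $d$ [Bef08]. For $\kappa<4$, the inverse Loewner maps are almost surely Hölder continuous on bounded sets, with a deterministic exponent $h>0$ [RS05, Theorem 5.2].

## 3 The dimension of the boundary

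### 3.1 Estimates on the uncovered part of the circle

The following proposition is the key estimate of this section. The error $o(\tau)$, rather than $O(\tau)$, is what excludes exceptional times.

**Proposition 3.1.** *For each $\eta>0$, as $\tau\to0$,*
$$\mathbb P\big[\dim(\partial\mathbb U\cap\overline{D^0_\tau})\le1-\eta\big]=o(\tau).$$

Fix $a\in(0,1/8)$ and a small $\epsilon>0$. Let $\sigma_0$ be the uniform probability measure on $\{|\zeta|=1-\epsilon\}$. Let $\sigma_z$ be its image under a Möbius map of $\mathbb U$ sending $0$ to $z$. For an open set $O\subset\mathbb U$ with components $O^z$, define
$$C_0=O,\qquad C_{n+1}=\{z\in C_n:\sigma_z(C_n\cap O^z)\ge a\}.$$
We call $C_\infty=\bigcap_nC_n$ the *core* of $O$. Every $z\in C_\infty$ satisfies $\sigma_z(C_\infty\cap O^z)\ge a$.

**Lemma 3.2.** *If $\epsilon<\epsilon_0(a,\eta)$, then every component $O'$ that meets the core satisfies $\dim(\partial\mathbb U\cap\overline{O'})>1-\eta$.*

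*Proof.* Work in $\mathbb H$. For $z=x+iy$, the measure $\sigma_z$ is the law of
$$x'+iy'=x+iy\,\frac{1+\zeta}{1-\zeta},\qquad\zeta=(1-\epsilon)e^{i\theta},$$
with $\theta$ uniform. Restrict to $\theta\in[\pi a/2,\,2\pi-\pi a/2]$, which discards mass $a/2$. For small $\epsilon$ and a constant $C=C(a)\geq1$, we then have
$$|x'-x|\le Cy,\qquad \epsilon/C\le y'/y\le C\epsilon,\qquad dx'/d\theta\ge y/4.$$

Start from a point $z_0\in C_\infty\cap O'$. Sample $z_{k+1}=x_{k+1}+iy_{k+1}$ from $\sigma_{z_k}$, conditioned on the restricted angles and on $C_\infty\cap O'$. The conditioning event has mass at least $a/2$. So, after enlarging $C$, the conditional probability that $x_{k+1}$ lies in a given interval of length $l$ is at most $Cl/y_k$. If $C\epsilon\le1/2$, then $z_k$ converges to some $x_\infty\in\mathbb R\cap\overline{O'}$, and $|x_\infty-x_k|\le2Cy_k$.

Let $I$ be an interval of length at most $(\epsilon/C)^Ny_0$. If $x_\infty\in I$, then for each $k<N$ the point $x_{k+1}$ lies within $2C^2\epsilon y_k$ of $I$. This confines it to an interval of length at most $5C^2\epsilon y_k$. Hence $\mathbb P[x_\infty\in I]\le(5C^3\epsilon)^N$. By the mass distribution principle, the dimension is at least $\log(1/(5C^3\epsilon))/\log(C/\epsilon)$, which tends to $1$ as $\epsilon\to0$. ∎

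**Lemma 3.3.** *Let $F$ be the event that $D^0_\tau$ misses the core of $D_\tau$. Then $\mathbb P[F]\le2\,\mathbb P[\sigma_0(D^0_\tau)\le4a]$.*

*Proof.* Put $N(z)=\sup\{n:z\in C_n\}$. On $F$ we have $N(0)<\infty$, and therefore
$$\sigma_0\{w\in D^0_\tau:N(w)\ge N(0)\}<a.$$
For fixed $w$, consider the Möbius involution exchanging $0$ and $w$. It preserves the law of $D_\tau$ and the event $F\cap\{w\in D^0_\tau\}$, and it exchanges $N(0)$ and $N(w)$. Thus
$$\mathbb P[F,\ w\in D_\tau^0]\le2\,\mathbb P[F,\ w\in D^0_\tau,\ N(w)\ge N(0)].$$
Integrating against $\sigma_0$ gives $\mathbb E[1_F\,\sigma_0(D^0_\tau)]\le2a\,\mathbb P[F]$. By Markov's inequality, $\mathbb P[F,\ \sigma_0(D^0_\tau)>4a]\le\mathbb P[F]/2$. ∎

*Proof of Proposition 3.1.* We first show that
$$\limsup_{\tau\to0}\tau^{-1}\,\mathbb P[\sigma_0(D^0_\tau)\le4a]\le\mu[\sigma_0(U_\gamma)\le4a].\tag{3.1}$$
Let $Y$ be $X_\tau$ minus its largest jump, and fix $b,b'>0$. If $Y>b$, then either two jumps exceed $b'$, or the jumps of size at most $b'$ add up to more than $b$. So
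$$\mathbb P[Y>b]\le O(\tau^2)+\frac\tau b\int_{\mathrm{cap}\le b'}\mathrm{cap}\,d\mu.$$
As $b'$ is arbitrary, $\mathbb P[Y>b]=o(\tau)$.

Let $\mathcal C_b$ be the set of arcs $\gamma$ such that $\sigma_0(\psi_1\circ g_\gamma\circ\psi_2(\mathbb U))\le4a$ for some univalent self-maps $\psi_i$ of $\mathbb U$ with $\psi_i(0)=0$ and $\psi_i'(0)\in[e^{-b},1]$. The probability in (3.1) is at most $\mathbb P[Y>b]+\tau\mu[\mathcal C_b]$. By (F0), for small $b$ every arc in $\mathcal C_b$ has capacity larger than $b$, so $\mu[\mathcal C_b]<\infty$. Also by (F0), the $\psi_i$ tend to the identity as $b\to0$, so $\bigcap_b\mathcal C_b\subset\{\sigma_0(U_\gamma)\le4a\}$. This proves (3.1).

The event $\sigma_0(U_\gamma)\le4a$ forces $\operatorname{diam}\gamma\ge1/10$, and the latter event has finite measure by (F2). Let $l(\gamma)>0$ be the normalized length of $\partial\mathbb U\cap\partial U_\gamma$. We have $\liminf_{\epsilon\to0}\sigma_0(U_\gamma)\ge l(\gamma)$. Combining the two lemmas with (3.1) and letting $\epsilon\to0$, we obtain
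$$\limsup_{\tau\to0}\tau^{-1}\,\mathbb P\big[\dim(\partial\mathbb U\cap\overline{D^0_\tau})\le1-\eta\big]\le2\mu\big[\operatorname{diam}\gamma\ge\tfrac1{10},\ l(\gamma)\le4a\big].$$
The right side tends to $0$ with $a$. ∎

### 3.2 Excursions meeting a large set

**Lemma 3.4.** *For each $\beta\in(0,d)$ there is $\eta>0$ such that every compact $E\subset\partial\mathbb U$ with $\dim E>1-\eta$ satisfies*
$$\mu\big[\dim(g_\gamma(E)\cap\mathbb U)\ge\beta\big]=\infty.$$

*Proof.* Fix $\beta'\in(\beta,d)$ and put $\eta=\min\{1/2,\,h(\beta'-\beta)\}$. View $E$ as a subset of $\mathbb R/2\pi\mathbb Z$. By Frostman's lemma, it carries a probability measure $n$ with $n(I)\le C|I|^{1-\eta}$ for all arcs $I$. Since $\mu$ is rotation invariant, we may average over rotations of $E$.

First, we change coordinates. Map $(\mathbb U,0)$ to $(\mathbb H,i)$. Arcs running from left to right are then of the form $u+b\gamma_0$, with intensity $c\,b^{-2}du\,db$, where $\gamma_0$ is an SLE from $0$ to $1$. Equivalently, we keep $\gamma_0$ fixed and use the base point $z=(i-u)/b$, with intensity $c\,d^2z/\operatorname{Im}z$.

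Let $g$ map $\mathbb H$ conformally onto the unbounded component of $\mathbb H\setminus\gamma_0$, with $g(w)=w+O(1/w)$ at infinity. Write $z=g(w)$ and $w=\xi+iy$. The conformal maps $\mathbb H\to\mathbb U$ sending $w$ to $0$ send $x\in\mathbb R$ to the angle $\theta+A_w(x)$, where $A_w(x)=2\arctan((x-\xi)/y)$ and $\theta$ is the rotation parameter.

Second, we choose a measure on the arc. Condition on $\gamma_0$, and take a compact interval $S$ such that $g(S)\subset\gamma_0\cap\mathbb H$ and $\dim g(S)>\beta'$. By Schwarz reflection, near $S$ the map $g$ differs from an inverse Loewner map only by analytic changes of variable. So $g$ is $h$-Hölder on $S$. Pull back to $S$ a probability measure on $g(S)$ of finite $\beta'$-energy. By the choice of $\eta$, the resulting measure $\vartheta$ satisfies
$$\iint|g(x)-g(x')|^{-\beta}\,|x-x'|^{-\eta}\,\vartheta(dx)\vartheta(dx')<\infty.\tag{3.2}$$

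Third, we estimate a second moment. Take $R$ with $S\subset[-R/8,R/8]$ and fix $|\xi|\le R/8$. Let $(y,\theta)$ be uniform on $[R,2R]\times[0,2\pi)$. Let $n_k$ be the density of $n$ convolved with the uniform law on $[-1/k,1/k]$, and set
$$\vartheta_k(dx)=n_k(\theta+A_w(x))\,\vartheta(dx).$$
The expected mass of $\vartheta_k$ is $1/(2\pi)$. For $x'<x$ in $S$, put
$$\Delta(y)=A_w(x)-A_w(x')=\int_{x'}^x\frac{2y\,dv}{y^2+(v-\xi)^2}.$$
Then $0<\Delta\le2|x-x'|/R$ and $-\Delta'\ge c|x-x'|/R^2$. So $\Delta$ has a density bounded by $CR/|x-x'|$. The autocorrelation of $n_k$ obeys the same Frostman bound as $n$. Integrating first in $\theta$ and then in $y$ gives
$$\mathbb E\big[n_k(\theta+A_w(x))\,n_k(\theta+A_w(x'))\big]\le\frac{CR}{|x-x'|}\Big(\frac{|x-x'|}R\Big)^{1-\eta}=CR^\eta|x-x'|^{-\eta}.$$

By (3.2), both the second moment of the mass of $\vartheta_k$ and the expected $\beta$-energy of $g_*\vartheta_k$ are at most $CR^\eta$. The Paley–Zygmund and Markov inequalities now give $c>0$, independent of $R,\xi,k$, and $M$, independent of $k$, with the following property. With probability at least $cR^{-\eta}$, the mass is at least $1/(4\pi)$ and the energy is at most $M$.

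With probability at least $cR^{-\eta}$, this happens for infinitely many $k$. A weak subsequential limit is then a nonzero measure of finite $\beta$-energy on
$$g\big(\{x\in S:\theta+A_w(x)\in E\}\big),$$
so this set has dimension at least $\beta$.

Finally, for large $R$, the image under $g$ of the box $\{|\xi|\le R/8,\ R\le y\le2R\}$ has $d^2z/\operatorname{Im}z$-measure of order $R$. For almost every $\gamma_0$, the successful pairs $(z,\theta)$ thus have measure at least $cR^{1-\eta}$. Let $R\to\infty$. ∎

### 3.3 Proof of Theorem 1.1

*Lower bound.* Each component contains a rational point, so by (F1) it suffices to treat $D^0_t$. Fix $\beta<d$, the corresponding $\eta$, and $\tau>0$. Put
$$E_s=\partial\mathbb U\cap\overline{\varphi_{s+,s+\tau}(\mathbb U)}.$$
Call the time $s$ *wide* if $\dim E_s>1-\eta$. Call the pair $(s,\gamma)$ *lasting* if $\dim(g_\gamma(E_s)\cap\mathbb U)\ge\beta$. Both properties depend on the Poisson process only through its points after time $s$.

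Suppose that a point $(s,\gamma_s)$ of the process is lasting. The set $\varphi_s(g_{\gamma_s}(E_s)\cap\mathbb U)$ has dimension at least $\beta$. It lies in $\overline{D^0_{s+\tau}}$, and it lies on the arc $\varphi_s(\gamma_s)$, which is removed at time $s$. Hence
$$\dim\partial D^0_t\ge\beta\qquad\text{for all }t\in(s,s+\tau].\tag{3.3}$$

Let $J$ be a bounded time interval. At most one lasting point in $J$ is followed by no other lasting point in $J$. Adding a point at time $s$ does not change the status of later points. So the Mecke formula gives
$$\mathbb E\int_J\mu[\gamma:(s,\gamma)\text{ is lasting}]\;1\{\text{no lasting point in }J\cap(s,\infty)\}\,ds\le1.$$
By Lemma 3.4, the first factor is infinite at wide times. Thus, almost surely, if the wide times in $J$ have positive Lebesgue measure, then $J$ contains a lasting point.

By Proposition 3.1, the expected measure of non-wide times in $[0,T]$ is $T\cdot o(\tau)$. With probability $1-o(1)$, this measure is less than $\tau/4$. In that case every interval $(k\tau/2,(k+1)\tau/2)\subset[0,T]$ contains a lasting point, and (3.3) gives $\dim\partial D^0_t\ge\beta$ for all $t\in[\tau,T]$. Let $\tau\to0$, then $T\to\infty$ and $\beta\uparrow d$.

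*Upper bound.* We follow the first moment argument of [PW18]. All boundaries up to time $T$ lie in $\overline{\mathbb U}\setminus D_T$. By Koebe's theorem, for $\lambda\in(0,\lambda_0)$, a point $z\in\mathbb U$ is within distance $\epsilon$ of this set with probability at most
$$\mathbb P[\mathrm{CR}(z;D^z_T)\le4\epsilon]\le e^{T\Lambda(\lambda)}\Big(\frac{4\epsilon}{1-|z|^2}\Big)^\lambda.$$
This is integrable in $z$, because $\lambda<1$. So the $\epsilon$-neighbourhood of the set has expected area $O(\epsilon^\lambda)$. By Borel–Cantelli along $\epsilon=2^{-k}$, its upper box dimension is at most $2-\lambda_0=d$. ∎

## 4 Extremes of the conformal radii

### 4.1 The Laplace exponent

*Proof of Theorem 1.3.* By analyticity we may assume $\lambda<0$. Let $F(\theta)=\mathbb E[e^{\lambda\,\mathrm{cap}(\gamma)}]$ for an SLE whose endpoints differ by the angle $\theta$. The capacity is the exit time from $(0,2\pi)$ of the diffusion
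$$d\theta_t=\sqrt\kappa\,dW_t+\tfrac{\kappa-4}2\cot(\theta_t/2)\,dt,$$
where $W$ is a Brownian motion [PW18, Section 2.2].

For $\kappa>0$, the function ${}_2F_1(A,B;\frac12;\cos^2\frac\theta2)$ solves
$$\tfrac\kappa2F''+\tfrac{\kappa-4}2\cot(\theta/2)F'+\lambda F=0.\tag{4.1}$$
It is continuous on $[0,2\pi]$, since $\frac12-A-B>\frac12$. Optional stopping therefore gives
$$F(\theta)={}_2F_1(A,B;\tfrac12;\cos^2\tfrac\theta2)\big/{}_2F_1(A,B;\tfrac12;1).$$
The same inequality shows that $F'(\theta)=O(\theta^p)$ at $0$ for some $p>0$, and symmetrically at $2\pi$. Integrating by parts and then using (4.1), we get
$$\Lambda(\lambda)=\frac12\int_0^{2\pi}\frac{F-1}{\sin^2(\theta/2)}\,d\theta=\int_0^{2\pi}F'\cot(\theta/2)\,d\theta=\frac{2\lambda}{4-\kappa}\int_0^{2\pi}F\,d\theta.$$
The mean of $\cos^{2k}(\theta/2)$ is $(\frac12)_k/k!$, so termwise integration yields
$$\Lambda(\lambda)=\frac{4\pi\lambda}{4-\kappa}\cdot\frac{{}_2F_1(A,B;1;1)}{{}_2F_1(A,B;\frac12;1)}.$$
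Gauss's summation formula gives the claim. For $\kappa=0$, the same computation applies with $F=|\cos(\theta/2)|^{-\lambda}$. ∎

### 4.2 Proof of Theorem 1.2: upper bound

Restrict to $|z|\le r<1$. For $z\in\bigcap_tD_t$, let $k_n(z)=\lceil-\log\mathrm{CR}(z;D^z_n)\rceil$. With $k=k_n(z)$, let $w$ be a point of $(e^{-k}/100)\mathbb Z^2$ nearest to $z$. By Koebe's theorem, $|w|\le(1+r)/2$ and
$$C^{-1}e^{-k}\le\mathrm{CR}(w;D^w_n)\le Ce^{-k}.$$
Call any triple $(n,k,w)$, with $w$ in this grid and satisfying these two conditions, a *witness*. For each $\lambda<\lambda_0$, Markov's inequality bounds the expected number of witnesses with given $(n,k)$ by $C(r,\lambda)\,e^{(2-\lambda)k+n\Lambda(\lambda)}$.

For rational $u$ and rational nonzero $\lambda<\lambda_0$, let
$$Z(\lambda,u)=\{z:\ n\Lambda(\lambda)\le u\,k_n(z)\text{ for infinitely many }n\}.$$
The sum of $e^{n\Lambda(\lambda)}$ over those $n$ with $n\Lambda(\lambda)\le uk$ is a geometric series bounded by $Ce^{uk}$. So the sum of $e^{-sk}$ over the corresponding witnesses is almost surely finite whenever $s>2-\lambda+u$. Each point of $Z(\lambda,u)$ lies in $B(w,e^{-k})$ for infinitely many of these witnesses. Hence $\dim Z(\lambda,u)\le2-\lambda+u$, and $Z(\lambda,u)$ is empty if this number is negative.

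These countably many statements hold simultaneously. For $\alpha\in(0,\infty]$ we have $\Theta(\alpha)\subset Z(\lambda,u)$ whenever $u>\Lambda(\lambda)/\alpha$. Optimizing gives $\dim\Theta(\alpha)\le d(\alpha)$, and $\Theta(\alpha)=\emptyset$ for $0<\alpha<\alpha_{\min}$. Finally, $\Theta(0)\subset Z(-1,-4)=\emptyset$. ∎

### 4.3 Proof of Theorem 1.2: lower bound

An *$(\alpha,\epsilon)$-cell at time $T$* is a component of $D_T$ that lies in $B(0,1/2)$, contains a disk of radius $e^{-(\alpha+\epsilon)T}$, and has diameter at most $e^{-(\alpha-\epsilon)T}$.

Uniformize each cell by a conformal map from $\mathbb U$ that sends $0$ to the centre of a largest inscribed disk. By (F1), the future processes in distinct cells pull back to independent copies of $\mathrm{CGE}_\kappa$. The cells of such a copy are the *children* of the original cell.

A chain of $N$ generations with parameters $(\alpha_i,\epsilon_i,T_i)$ determines a component of $D_{T_1+\dots+T_N}$, compactly contained in its parent. By Koebe distortion on $B(0,1/2)$, there is a universal $K$ such that the inradius and diameter of this component lie between
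$$K^{-N}e^{-\sum(\alpha_i+\epsilon_i)T_i}\quad\text{and}\quad K^Ne^{-\sum(\alpha_i-\epsilon_i)T_i}.\tag{4.2}$$

**Lemma 4.1.** *Let $\mathcal A\subset(\alpha_{\min},\infty)$ be finite and let $\epsilon>0$. There are arbitrarily large $T$ such that, with probability at least $15/16$, for every $\alpha\in\mathcal A$ there are at least $e^{(\omega(\alpha)-\epsilon)T}$ $(\alpha,\epsilon)$-cells at time $T$.*

*Proof.* Take $\delta>0$ with $6\delta<\min(\epsilon,\min_{\mathcal A}\omega)$. By Cramér's theorem, for large $T_0$,
$$\mathbb P\big[|X_{T_0-t_0}-\alpha T_0|<\delta T_0/2\big]\ge e^{-(\Lambda^*(\alpha)+\delta)T_0}.$$
By (F3), with a fixed positive probability the independent map $\varphi_{T_0-t_0,T_0}$ has range in $B(0,r_0)$ and capacity below a fixed constant. On both events, the inradius and diameter of $D^0_{T_0}$ are comparable to $e^{-X_{T_0-t_0}}$.

By Möbius invariance, each $z\in B(0,1/4)$ therefore lies in an $(\alpha,\delta)$-cell with probability at least $c\,e^{-(\Lambda^*(\alpha)+\delta)T_0}$. Each cell has area at most $\pi e^{-2(\alpha-\delta)T_0}$. So for large $T_0$, the mean number of cells is at least $e^{(\omega(\alpha)-4\delta)T_0}>1$. Fix one such $T_0$ for all $\alpha\in\mathcal A$, with $K\le e^{\delta T_0}$.

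The descendants with parameters $(\alpha,\delta,T_0)$ form a supercritical Galton–Watson process with bounded offspring. With probability at least some $q>0$, its $N$th generation has at least $e^{(\omega(\alpha)-5\delta)NT_0}$ members for all large $N$.

Choose $M$ with $|\mathcal A|(1-q)^M<1/64$, and fix $M$ points of $B(0,1/4)$. By (F3) there is $t_1$ such that, with probability at least $31/32$, their components at time $t_1$ are distinct and lie in $B(0,1/2)$. Run the Galton–Watson processes in each of these components. By (4.2), for large $N$ the members of generation $N$ are $(\alpha,\epsilon)$-cells at time $T=t_1+NT_0$. The lemma follows. ∎

We now build one tree that serves all values of $\alpha$. For $j\ge1$, let
$$\mathcal A_j=\{\alpha_{\min}+k/j:1\le k\le j^2\},\qquad 0<\epsilon_j<\min(1/j,\ \min\nolimits_{\mathcal A_j}\omega).$$
Take $T_j\ge j$ from Lemma 4.1, so large that the numbers $N_j(\alpha)=\lceil e^{(\omega(\alpha)-\epsilon_j)T_j}\rceil$ satisfy $\sum_{\alpha\in\mathcal A_j}2^{-N_j(\alpha)/2}\le1/16$. Stage $j$ of the tree consists of $\lceil j^2T_{j+1}\rceil$ consecutive generations, all using $(\mathcal A_j,\epsilon_j,T_j)$.

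A vertex of stage $j$ is *fertile* if it has at least $N_j(\alpha)$ children of each type $\alpha\in\mathcal A_j$. In that case we select exactly that many of each type. Every vertex is $0$-good. A vertex is $(k+1)$-good if it is fertile and, in each type, at least half of its selected children are $k$-good.

Children of one type evolve independently. So, by induction, a vertex fails to be $k$-good with probability at most
$$\tfrac1{16}+\sum_{\alpha\in\mathcal A_j}2^{N_j(\alpha)}8^{-N_j(\alpha)/2}\le\tfrac18.$$
Call a vertex *good* if it is $k$-good for all $k$. The root is good with probability at least $7/8$, and in each type at least half of the selected children of a good vertex are good.

Suppose that the root is good. Given any $\alpha\in[\alpha_{\min},\infty]$, choose $\alpha_j\in\mathcal A_j$ tending to $\alpha$. During stage $j$, keep $\lceil N_j(\alpha_j)/2\rceil$ good children of type $\alpha_j$ at each vertex. Let $t_N,u_N,v_N$ be the sums of $T_j$, $\alpha_jT_j$, $\omega(\alpha_j)T_j$ over the first $N$ generations. Our choices give
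$$u_N/t_N\to\alpha,\qquad v_N/u_N\to d(\alpha),\qquad t_{N+1}/t_N\to1,\qquad u_{N+1}/u_N\to1.$$
By (4.2), generation $N$ consists of $e^{v_N+o(u_N)}$ disjoint domains, with inradius and diameter $e^{-u_N+o(u_N)}$.

Each infinite branch determines a point $z$. In the uniformizing coordinate of each ancestor, $z$ lies in $B(0,1/2)$. Hence $\mathrm{CR}(z;D^z_{t_N})=e^{-u_N+o(u_N)}$, and by monotonicity in time $z\in\Theta(\alpha)$.

Give equal mass to all domains in each generation. By comparing areas, a disk of radius $r\in[e^{-u_{N+1}},e^{-u_N}]$ meets at most $e^{o(u_N)}$ domains of generation $N$. Its mass is thus at most $r^{d(\alpha)-o(1)}$. So, with probability at least $7/8$, the set $\Theta(\alpha)$ is nonempty and has dimension at least $d(\alpha)$ for all $\alpha\in[\alpha_{\min},\infty]$ at once.

Finally, let $V$ be a rational disk in $\mathbb U$ and fix $M$ points in it. With probability tending to $1$ as $t\to\infty$, their components at time $t$ are distinct and lie in $V$. Apply the construction independently in each of them. Conformal maps and time shifts preserve both dimensions and rates. So the conclusion fails in $V$ with probability at most $8^{-M}$, and $M$ is arbitrary. ∎

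## 5 Convergence to a limiting loop

### 5.1 Existence of the limit

Let $\mathcal S$ be the compact class of univalent maps $f(w)=w(1+\sum_{j\ge1}a_jw^j)$ on $\mathbb U$. Extend the Poisson process to negative times, and put
$$Y_t=-\log\varphi_{-t,0}'(0),\qquad\Phi_t=e^{Y_t}\varphi_{-t,0}.$$
Then $\Phi_t$ has the law of $e^{X_t}\varphi_t$. For $t'>t$ we have $\Phi_{t'}=e^{Y_t}f\circ\varphi_{-t,0}$ for some $f\in\mathcal S$. The Koebe estimates give $|\varphi_{-t,0}|\le Ce^{-Y_t}$ on compact sets, and $|f(w)-w|\le C|w|^2$ near $0$. Hence $\Phi_{t'}-\Phi_t=O(e^{-Y_t})$ locally uniformly, and $\Phi_t$ converges almost surely to some $\Phi\in\mathcal S$.

By (F3) and independence, almost surely some multiple $t_1$ of $t_0$ satisfies $\varphi_{-t_1,0}(\mathbb U)\subset B(0,r_0)$. The normalized maps $\varphi_{-t,-t_1}$ also converge locally uniformly. Composing, we see that $\Phi_t\to\Phi$ uniformly on $\mathbb U$ and that $\Phi$ is bounded. The boundaries therefore converge in Hausdorff distance. This proves the first part of Theorem 1.4.

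Let $\Pi$ be the law of $\Phi$. We identify a simply connected domain $D\ni0$, $D\neq\mathbb C$, with its Riemann map $\varphi_D=\rho f$, where $(\rho,f)\in(0,\infty)\times\mathcal S$. This gives the Carathéodory topology. Define
$$P_tF(D)=\mathbb E\big[F(\varphi_D(D^0_t))\big].$$
By construction, $e^{X_t}\Phi\circ\varphi_t$ has law $\Pi$. So the measure $\mathcal G=\frac{d\rho}\rho\otimes\Pi$ is invariant under $P_t$.

### 5.2 Deformations of the exterior

From now on, $\kappa=2$. Let $m_D(A,B)$ be the Brownian loop measure of loops in $D$ that hit both $A$ and $B$. Let $m^*(A,B)$ be its renormalized version on the sphere [FL13]. For $K\subset D'\subset D$, the definition gives
$$m^*(\partial D',K)-m^*(\partial D,K)=m_D(\partial D',K).\tag{5.1}$$

Fix $n\ge1$ and $r>0$, and let $K=\overline{B(0,r)}$. For small complex $\epsilon$, put $\psi_\epsilon(z)=z+\epsilon z^{1-n}$, and let $K_\epsilon$ be the compact set bounded by $\psi_\epsilon(\partial K)$. For bounded $D\supset K$, define
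$$D^\epsilon=\psi_\epsilon(D\setminus K)\cup K_\epsilon,\qquad J_\epsilon(D)=\exp\big(m^*(\partial D^\epsilon,K_\epsilon)-m^*(\partial D,K)\big),$$
$$\mathcal TF(D)=1_{\{D\supset K\}}\,J_\epsilon(D)\,F(D^\epsilon).$$
The map $D\mapsto D^\epsilon$ extends to a homeomorphism from $\{D\supset K\}$ onto $\{D\supset K_\epsilon\}$. By rescaling, $\rho(D^\epsilon)/\rho(D)\to1$ as $\rho(D)\to\infty$.

Let $\Pi'$ be a probability measure on the bounded maps in $\mathcal S$, and let $\mathcal G'=\frac{d\rho}\rho\otimes\Pi'$. We call $\Pi'$ *covariant* if, for all $n,r$ and all small $\epsilon$,
$$\int\mathcal TF\,d\mathcal G'=\int F\,d\mathcal G'\tag{5.2}$$
for every continuous $F$ with compact support in $\{D\supset K_\epsilon\}$. This is an equality of measures, so it extends to integrable Borel functions on that set.

We use two known properties of the $\mathrm{SLE}_2$ loop measure $\nu$, restricted to loops separating $0$ from $\infty$ ([Zha21]; see [BJ24, Sections 1.2–1.3] and [GQW24, Section 2.2]).

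- It is a multiple of $\frac{d\rho}\rho\otimes\Pi_{\rm SLE}$ for a probability measure $\Pi_{\rm SLE}$, the shape measure.
- It satisfies conformal restriction with central charge $-2$. In particular, $\psi_\epsilon$ maps $1_{\{\ell\cap K=\emptyset\}}e^{-m^*(\ell,K)}\nu(d\ell)$ to the same measure with $K_\epsilon$ in place of $K$.

Thus $\Pi_{\rm SLE}$ is covariant. We will show that there is only one covariant law, and that $\Pi$ is covariant. Give the coefficients $a_j$ and $\bar a_j$ weight $j$.

**Lemma 5.1.** *The function $J_\epsilon$ extends to a bounded continuous function on $\{D\supset K\}$, and it tends to $1$ as $\rho\to\infty$. For each polynomial $P$ in the $a_j,\bar a_j$, uniformly on compact subsets of $\{D\supset K\}$,*
$$\log\rho(D^\epsilon)=\log\rho+\rho^{-n}\operatorname{Re}(\epsilon p_n)+o(\epsilon),\qquad\log J_\epsilon=\tfrac13\rho^{-n}\operatorname{Re}(\epsilon S_n)+o(\epsilon),$$
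$$P(D^\epsilon)=P(D)+\rho^{-n}(\epsilon\,\partial_nP+\bar\epsilon\,\bar\partial_nP)+o(\epsilon).$$
*Here $p_n$ and $S_n$ are homogeneous polynomials of weight $n$, and $p_n+2na_n$ depends only on $a_1,\dots,a_{n-1}$. The linear operators $\partial_n,\bar\partial_n$ on polynomials raise the weight by at most $n$.*

*Proof.* Write $f^{1-n}/(wf')=\sum_{k\ge-n}c_kw^k$. Then $c_k$ is a polynomial of weight $n+k$, and the linear term of $c_0$ is $-2na_n$. Goluzin's variation formula [Gol69, Chapter III, §3] reads
$$\varphi_{D^\epsilon}=\varphi_D+\rho^{-n}w\varphi_D'\Big(\operatorname{Re}(\epsilon c_0)+\epsilon\sum_{k\ge1}c_kw^k+\bar\epsilon\sum_{k=1}^n\bar c_{-k}w^k\Big)+O(|\epsilon|^2).$$
To see that the error is uniform, extend $\psi_\epsilon$ to $B(0,r/2)$ by $z+\epsilon(r/2)^{2-2n}\bar z^{\,n-1}$, and use the smooth dependence of solutions of the Beltrami equation on the coefficient. This gives the expansions of $\rho$ and $P$, with $p_n=c_0$.

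For $J_\epsilon$ we use [GQW24, Proposition 3.1], which builds on [SW24]. If $\partial D$ and $\partial K$ are moved by a vector field $v$ that is holomorphic outside a compact subset of the interior of $K$, then the derivative of $m^*(\partial D,K)$ is
$$\frac13\operatorname{Re}\frac1{2\pi i}\oint v\;\mathrm S[\varphi_D^{-1}]\,dz,$$
where $\mathrm S$ is the Schwarzian derivative. We apply this only to analytic curves. For these, $m^*$ is Lipschitz under small displacements, so only the first-order term of the motion matters. Integrating along the path $u\mapsto\psi_{u\epsilon}$ gives
$$\log J_\epsilon(D)=\frac13\operatorname{Re}\int_0^1\frac\epsilon{2\pi i}\oint_{|z|=3r/4}\big(\psi_{u\epsilon}^{-1}(z)\big)^{1-n}\,\mathrm S[\varphi^{-1}_{D^{u\epsilon}}](z)\,dz\,du.$$
This extends to all bounded $D$, by (5.1) and exhaustion with the domains $\varphi_D(B(0,1-1/k))$. The right side is continuous and bounded in $D$, and it is $O(\rho^{-2})$ for large $\rho$. Its first-order term is as claimed, with $S_n$ the coefficient of $z^{n-2}$ in $\mathrm S[f^{-1}]$. ∎

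**Proposition 5.2.** *There is at most one covariant law.*

*Proof.* Let $R(D)$ be the logarithmic capacity of $\overline D$. Since $\psi_\epsilon(z)=z+O(1)$ at infinity, we have $R(D^\epsilon)=R(D)$. The ratio $\rho/R$ is positive, bounded and scale invariant. For $s>0$, let $\Pi'_s$ be the probability measure proportional to $(\rho/R)^s\,\Pi'$.

Apply (5.2) to $F=\chi(\rho)\,P\,R^{-s}$, where $\chi\in C_c^\infty(0,\infty)$ and $r$ is small. By Lemma 5.1, the coefficient of $\epsilon$ gives
$$\iint\rho^{-n-s}\Big(\tfrac12p_nP\,\rho\chi'(\rho)+\big(\partial_nP+\tfrac16S_nP\big)\chi(\rho)\Big)\frac{d\rho}\rho\,d\Pi'_s=0.$$
Integration by parts in $\rho$ yields
$$(n+s)\int p_nP\,d\Pi'_s=-\int\big(2\partial_nP+\tfrac13S_nP\big)\,d\Pi'_s.\tag{5.3}$$
The conjugate identity also holds.

Let $V_N$ be the finite-dimensional space of polynomials of weight at most $N$. The monomials in the $p_j,\bar p_j$ of weight at most $N$ form a basis of it. Write each nonconstant monomial $M$ as $p_nP$ or $\bar p_nP$, in one fixed way. Then (5.3) takes the form
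$$s\int M\,d\Pi_s'=\int B_NM\,d\Pi'_s,$$
where $B_N$ is a linear operator on $V_N$, with $B_N1=0$, that depends on neither $s$ nor $\Pi'$.

Choose $s>0$ that is not an eigenvalue of any $B_N$. For two covariant laws, the difference $x$ of the corresponding integration functionals vanishes on constants and satisfies $x\circ(s-B_N)=0$. So $x=0$ on every $V_N$. By Stone–Weierstrass, $\Pi'_s$ is unique. It determines $\Pi'$, because the weight $(\rho/R)^s$ is positive. ∎

### 5.3 Identification of the limit for $\kappa=2$

**Lemma 5.3.** *If $F$ is continuous with compact support in $\{D\supset K_\epsilon\}$, then $P_t\mathcal TF=\mathcal TP_tF$ on bounded domains.*

*Proof.* Both sides vanish unless $D\supset K$, so assume this. Let $\mu_D$ be the image of $\mu$ in $D$, and let $D_\gamma$ be the component of $D\setminus\gamma$ containing $0$.

First, we compare single jumps. The restriction property of $\mathrm{SLE}_2$ [LSW03, Law11] states that, for a simply connected $\Omega\subset\mathbb U$ that agrees with $\mathbb U$ near $x$ and $y$,
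$$H_\Omega(x,y)\,\mu^\#_\Omega(x,y)=1_{\{\gamma\subset\Omega\}}\,e^{-m_{\mathbb U}(\gamma,\mathbb U\setminus\Omega)}\,H(x,y)\,\mu^\#(x,y).$$
The Poisson kernel appears here to the power one, which is special to $\kappa=2$. After multiplication by $dx\,dy$, the left side is conformally invariant.

Transfer this identity to $D$. Every arc avoiding $K$ lies in one of countably many such domains $\Omega\subset D\setminus K$. For these,
$$m_D(\gamma,D\setminus\Omega)=m_D(\gamma,K)+m_{D\setminus K}(\gamma,D\setminus\Omega),$$
and the last term is preserved by $\psi_\epsilon$. Thus $\psi_\epsilon$ maps $1_{\{\gamma\cap K=\emptyset\}}e^{-m_D(\gamma,K)}\mu_D$ to the corresponding measure for $(D^\epsilon,K_\epsilon)$. By (5.1), this says that
$$(\psi_\epsilon)_*\Big(1_{\{\gamma\cap K=\emptyset\}}\frac{J_\epsilon(D_\gamma)}{J_\epsilon(D)}\,\mu_D\Big)=1_{\{\gamma\cap K_\epsilon=\emptyset\}}\,\mu_{D^\epsilon}.\tag{5.4}$$

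Second, we compare total jump rates. Domains decrease in time and $F$ has compact support. So only states $B\subset D$ containing a fixed neighbourhood of $K$ contribute. For these states, $\varphi_{B^\epsilon}^{-1}\circ\psi_\epsilon\circ\varphi_B$ extends by reflection to an analytic circle diffeomorphism. In angular coordinates, call it $h_B$. Its derivatives are bounded uniformly in $B$, and $h_B'$ is uniformly bounded below.

Let $D^\delta_t$ be the jump chain started from $D$ that uses only arcs whose endpoints are more than $\delta$ apart in angle, in the current uniformization. Its total jump rate is $q_\delta=2\cot(\delta/2)$.

Let $\widetilde D^\delta_t$ be the chain started from $D^\epsilon$ that, in the state $B^\epsilon$, uses this cutoff transported by $h=h_B$. In states that cannot contribute, it uses the plain cutoff. In a contributing state its total rate is
$$\tilde q_\delta=\frac1{2\pi}\int_0^{2\pi}h'(\theta)\Big(\cot\frac{h(\theta+\delta)-h(\theta)}2+\cot\frac{h(\theta)-h(\theta-\delta)}2\Big)d\theta=\frac4\delta+O(\delta),$$
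because the two terms involving $h''$ cancel in the Taylor expansion. Hence $\tilde q_\delta-q_\delta=O(\delta)$, uniformly.

Finally, write the law of each chain in terms of its jump times and jumps. The ratios in (5.4) telescope, and we get
$$\mathbb E\big[\mathcal TF(D^\delta_t)\big]=J_\epsilon(D)\,\mathbb E\Big[F(\widetilde D^\delta_t)\exp\int_0^t(\tilde q_\delta-q_\delta)\,du\Big].$$
Each chain is obtained from the Poisson process by deleting only arcs whose endpoints are at most $C\delta$ apart. The deleted capacity tends to $0$ with $\delta$. By (F0), the chains converge to the growth processes started from $D$ and $D^\epsilon$. Letting $\delta\to0$ proves the lemma. ∎

*Proof of Theorem 1.4 for $\kappa=2$.* By the invariance of $\mathcal G$ and Lemma 5.3, for every $t$,
$$\int\mathcal TF\,d\mathcal G=\int\mathcal TP_tF\,d\mathcal G=\mathbb E\int_{\{D\supset K\}}J_\epsilon(D)\,F(\varphi_{D^\epsilon}\circ\varphi_t)\,\mathcal G(dD).$$
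Substitute $\rho(D)=ue^{X_t}$, which turns $d\rho/\rho$ into $du/u$. The ratio $\rho(D^\epsilon)/\rho(D)$ is bounded above and below, so the integrand vanishes unless $u$ lies in a fixed compact subset of $(0,\infty)$.

As $t\to\infty$, we have $\rho(D)\to\infty$. Hence $J_\epsilon(D)\to1$ and $\rho(D^\epsilon)/\rho(D)\to1$. The Koebe estimates then give $\varphi_{D^\epsilon}\circ\varphi_t-ue^{X_t}\varphi_t\to0$ locally uniformly. By dominated convergence and Section 5.1, the right side tends to
$$\int\mathbb E[F(u\Phi)]\,\frac{du}u=\int F\,d\mathcal G.$$
So $\Pi$ is covariant, and Proposition 5.2 gives $\Pi=\Pi_{\rm SLE}$. ∎

## 6 Open questions

For $\kappa=2$ and fixed $t$, both $\Phi(\mathbb U)$ and $\Phi(D^0_t)$ are almost surely Jordan domains, by Theorem 1.4 and stationarity. So $\partial D^0_t$ is almost surely a Jordan curve.

**Question 6.1.** Is $\partial D^0_t$ a Jordan curve for every $\kappa\in[0,4)$? Does it have dimension $1+\kappa/8$ in every open set that meets it?

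**Question 6.2.** Does the limit law $\Pi$ have an explicit description for $\kappa\ne2$?

The question of discrete models [PW18, Question 5.3] is not addressed here. Theorem 1.4 supports the suggestion made there that $\mathrm{CGE}_2$ is related to the uniform spanning tree.
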